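\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Airy peaks for a chain of short range oscillators]
{Airy peaks for a chain of short range oscillators:\\
a short proof and sharp error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Airy asymptotics found by Grava,
Kriecherbauer, Mazzuca and McLaughlin for the equilibrium correlation functions
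of a harmonic chain with short range interactions. Its core is a direct
comparison of two oscillatory integrals, which needs only van der Corput's
inequalities and Fubini's theorem. The original statement has to be corrected:
its uniform error terms, $\cO(t^{-1/2})$ for elongation and momentum and
$\cO(t^{-5/6})$ for energy, are false for every chain to which it applies. We
prove the theorem with the sharp terms $\cO(t^{-2/5})$ and $\cO(t^{-4/5})$. We
also obtain the original error terms outside a layer behind each sound peak,
and on the whole lattice once the argument of the Airy function is adjusted.
\end{abstract}

\maketitle

\section{Introduction}

We study a ring of $N$ particles, $N>2m$ odd, with Hamiltonian
\[
H=\sum_{j\in\Z/N\Z}\Big(\frac{p_j^2}{2}
+\sum_{s=1}^m\frac{\kappa_s}{2}(q_{j+s}-q_j)^2\Big),
\qquad \kappa_1>0,\quad \kappa_2,\dots,\kappa_m\ge0 .
\]
Put $M_n=\sum_s s^n\kappa_s$. The dispersion relation, the speed of sound and
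the width parameter of the sound peaks are
\[
f(k)=\Big(4\sum_{s=1}^m\kappa_s\sin^2(\pi sk)\Big)^{1/2},\qquad
v_0=\sqrt{M_2},\qquad \lambda_0=\frac12\Big(\frac{M_4}{v_0}\Big)^{1/3}.
\]

The observables are those of \cite{GKMM}. By the Fej\'er--Riesz theorem
\cite[\S1.2]{Szego}, a nonnegative cosine polynomial of degree at most $m$
equals $|Q(e^{ix})|^2$ for some real polynomial $Q(z)=\sum_{s=0}^m\tau_sz^s$.
Fix any such $Q$ for $f(x/2\pi)^2$. Then $Q(1)=0$ and $Q'(1)^2=v_0^2$, and we
choose the sign so that $Q'(1)=v_0$. The generalized elongations and the local
energies are
\[
r_j=(Tq)_j:=\sum_{s=0}^m\tau_sq_{j+s},\qquad e_j=\tfrac12(p_j^2+r_j^2),
\]
so that $H=\sum_je_j$. The initial data are drawn from the Gibbs measure, with
density proportional to $e^{-\beta H}$ on $\{\sum p_j=\sum q_j=0\}$. Writing
$(u_1,u_2,u_3)(j,t)=(r_j(t),p_j(t),e_j(t))$, we are interested in the large
time behaviour of
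\[
S_{\alpha\alpha'}(j,t)=\lim_{N\to\infty}
\operatorname{Cov}\big(u_\alpha(j,t),u_{\alpha'}(0,0)\big),
\qquad \alpha,\alpha'=1,2,3 .
\]

For $m=1$ such correlations go back to Mazur and Montroll \cite{MM}. For
anharmonic chains, Spohn \cite{Spohn} predicts sound peaks of
Kardar--Parisi--Zhang type. Grava, Kriecherbauer, Mazzuca and McLaughlin
\cite{GKMM} identified the harmonic counterpart of these peaks. Let
$\Ai(w)=\frac1\pi\int_0^\infty\cos(y^3/3+wy)\dd y$, let
$w(j,t)=(j-v_0t)/(\lambda_0t^{1/3})$, and set
\begin{equation}\label{main}
\begin{split}
\cA_{\alpha\alpha'}(j,t)&=
\frac{(-1)^{\alpha+\alpha'}\Ai(w(j,t))+\Ai(w(-j,t))}{2\beta\lambda_0t^{1/3}},
\qquad \alpha,\alpha'=1,2,\\
\cA_{33}(j,t)&=\frac{\Ai^2(w(j,t))+\Ai^2(w(-j,t))}{2\beta^2\lambda_0^2t^{2/3}} .
\end{split}
\end{equation}
Their main theorem \cite[Theorem 2.6]{GKMM} has three parts. Part a) says that
all correlations decay rapidly for $|j|>(v_0+\delta)t$. Part b) says that if
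\begin{equation}\label{concave}
f''(k)<0\quad\text{for }0<k\le\tfrac12,
\end{equation}
then, uniformly for $|j|<(v_0+\delta)t$,
\begin{equation}\label{printed}
S_{\alpha\alpha'}-\cA_{\alpha\alpha'}=\cO(t^{-1/2})\quad(\alpha,\alpha'=1,2),
\qquad S_{33}-\cA_{33}=\cO(t^{-5/6}).
\end{equation}
Part c) says that \eqref{concave} holds when $\kappa_2,\dots,\kappa_m$ are
small.

The argument for b) in \cite{GKMM} expands the phase to third order at $k=0$
and refers to the literature for uniformity in $j$. Uniform Airy asymptotics
are classically obtained from the cubic normal form of Chester, Friedman and
Ursell \cite{CFU}; see \cite{KDSU} for a recent global version based on
conformal maps. For harmonic chains, Mielke and Patz \cite{MP} constructed a
finer expansion of the fundamental solution, with uniform remainder $\cO(1/t)$.

Our main result is a short proof of the theorem, with one unavoidable
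correction: \emph{the estimates \eqref{printed} are false as stated}. At
distance $t^{3/5}$ behind a peak the correlations oscillate with amplitude
$t^{-2/5}$. There the quintic term of $f$, which never vanishes, shifts their
phase by an amount of order one. We prove the following.
\begin{itemize}
\item Parts a) and c) hold as stated. Part b) holds, uniformly in $j\in\Z$,
with errors $\cO(t^{-2/5})$ and $\cO(t^{-4/5})$. The original errors
\eqref{printed} are valid for $|j|\ge v_0t-Ct^{5/9}$ and for
$|j|\le(v_0-\delta)t$ (Theorem~\ref{thm:main}).
\item For no chain satisfying \eqref{concave} can the exponents $2/5$ and
$4/5$ be improved (Theorem~\ref{thm:sharp}\,a).
\item The estimates \eqref{printed} become true, uniformly in $j\in\Z$, when
$w$ is replaced for $j<v_0t$ by the variable of \cite{CFU}
(Theorem~\ref{thm:sharp}\,b).
\end{itemize}

The proof of Theorem~\ref{thm:main} uses no normal form, no stationary phase
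expansion and no property of $\Ai$ beyond its definition. We cut the Fourier
integral and the Airy integral at the same point, discard both tails, and treat
the difference of the two phases as an amplitude. The tools are old. Randles
and Saloff-Coste \cite{RS}, following Greville and Thom\'ee, combine van der
Corput's inequalities with integration by parts to prove uniform local limit
theorems for convolution powers, with error $o(t^{-1/3})$ in the Airy case.
Theirs is the closest method we know. An exponent $2/5$ of the same origin
occurs in the Sobolev norm comparison of the lattice and Airy flows by Hong,
Kwak and Yang \cite{HKY}. For Bessel functions, that is for $m=1$, Krasikov
\cite{Krasikov} derived explicit errors for the Airy approximation from the
differential equation. Our Fourier representation, the bound on the group
velocity and the perturbation argument for c) are condensed forms of steps in
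\cite{GKMM}, and are proved here in full. The other results of \cite{GKMM},
such as those on Pearcey peaks, are not considered.

Section~\ref{sec:chain} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:sharp} shows that the correction is necessary and adjusts the
Airy variable. A stationary phase computation, needed only in
Section~\ref{sec:sharp}, is placed in the Appendix.

\section{The harmonic chain with short range interactions}\label{sec:chain}

Throughout, $t\ge1$. We write $X\lesssim Y$ or $X=\cO(Y)$ if $|X|\le CY$ with
$C$ independent of the time, space and integration variables, and $X\asymp Y$
if $X,Y\ge0$ and $X\lesssim Y\lesssim X$. We use the wave number $x=2\pi k$ and
the symbol $\omega(x)=Q(e^{ix})$ of $T$. It is convenient to replace $|\omega|$
by a signed version that is analytic at $0$.

\begin{lemma}\label{lem:symbol}
We have $\omega=iga$, where $g$ and $a$ are analytic in a strip around $\R$ and
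change sign under $x\mapsto x+2\pi$. On $\R$, the function $g$ is real and odd,
$|g'|\le v_0$, and $a(-x)=\overline{a(x)}=1/a(x)$. Moreover $a(0)=1$,
$g(x)=f(x/2\pi)$ on $[0,2\pi]$, and
\begin{equation}\label{taylor}
g(x)=v_0x-\tfrac13\lambda_0^3x^3+\gamma x^5+\cO(x^7),\qquad
\gamma=\frac{8M_2M_6-5M_4^2}{5760\,v_0^3}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The even trigonometric polynomial $\sum_s\kappa_s\sin^2(sx/2)/\sin^2(x/2)$ is
at least $\kappa_1$ on $\R$, so its positive square root $\rho$ is analytic in
a strip. Put
\[
g(x)=2\sin(x/2)\rho(x),\qquad
a(x)=\frac{e^{ix/2}}{\rho(x)}\cdot\frac{Q(e^{ix})}{e^{ix}-1}.
\]
Then $\omega=iga$, $|g|=|\omega|$ on $\R$, and $a(0)=Q'(1)/\rho(0)=1$; the
symmetries are evident. Since $|g(x)|$ is the Euclidean norm of the vector
$(2\sqrt{\kappa_s}\sin(sx/2))_s$, which moves with speed at most $v_0$, we have
$|g'|\le v_0$. Taking the square root of
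$g^2=M_2x^2-M_4x^4/12+M_6x^6/360+\cO(x^8)$ gives \eqref{taylor}, and $\gamma>0$
because $M_4^2\le M_2M_6$.
\end{proof}

Put $h(x)=v_0x-g(x)$ and $h_0(x)=\lambda_0^3x^3/3$. For $d\in\R$, which will be
the distance behind a peak, consider the phases
\[
\phi(x)=th(x)-dx\quad(0\le x\le\pi),\qquad
\phi_0(x)=th_0(x)-dx\quad(0\le x<\infty),
\]
and the integrals
\[
I_b(d)=\frac1\pi\Re\int_0^\pi b\,e^{i\phi}\dd x,\qquad
A(d)=\frac1\pi\Re\int_0^\infty e^{i\phi_0}\dd x
=\frac{1}{\lambda_0t^{1/3}}\Ai\Big(\frac{-d}{\lambda_0t^{1/3}}\Big).
\]

\begin{lemma}\label{lem:repr}
For $\alpha,\alpha'=1,2$, with $b=a^{\alpha'-\alpha}$,
\begin{align}
S_{\alpha\alpha'}(j,t)&=\frac1{4\pi\beta}\int_{-\pi}^{\pi}
b\,\big[(-1)^{\alpha+\alpha'}e^{-itg}+e^{itg}\big]e^{ijx}\dd x\label{fourier}\\
&=\frac1{2\beta}\big[(-1)^{\alpha+\alpha'}I_b(v_0t-j)+I_{\bar b}(v_0t+j)\big].
\label{SI}
\end{align}
The remaining correlations are
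\begin{equation}\label{wick}
S_{\alpha3}=S_{3\alpha}=0\quad(\alpha=1,2),\qquad
S_{33}=\tfrac12\big(S_{11}^2+S_{12}^2+S_{21}^2+S_{22}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
As $\omega$ vanishes only on $2\pi\Z$, the map $T$ is a bijection of the space
of vectors with zero sum. Hence at time zero $r$ and $p$ are independent
centred Gaussian vectors with covariance $\beta^{-1}\Pi$, where $\Pi$ is the
orthogonal projection onto that space. On the Fourier mode $(e^{ijx})_j$ the
equations $\dot r=Tp$, $\dot p=-T^\intercal r$ have the matrix
\[
L(x)=\begin{pmatrix}0&\omega\\-\bar\omega&0\end{pmatrix}=igJ,\qquad
J=\begin{pmatrix}0&a\\a^{-1}&0\end{pmatrix}.
\]
Since $J^2=1$, we have $e^{tL}=\cos(tg)+iJ\sin(tg)$. For finite $N$ the
covariances of $(r_j(t),p_j(t))$ with $(r_0(0),p_0(0))$ form the matrix
$(\beta N)^{-1}\sum_{\ell=1}^{N-1}e^{ijx_\ell}e^{tL(x_\ell)}$, where
$x_\ell=2\pi\ell/N$. These are Riemann sums of a continuous periodic function,
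and they converge to \eqref{fourier}. Substituting $x\mapsto-x$ in the second
term and using $b(-x)=\overline{b(x)}$ gives \eqref{SI}. Finally, centred
jointly Gaussian variables satisfy $\operatorname{Cov}(X,Y^2)=0$ and
$\operatorname{Cov}(X^2,Y^2)=2\operatorname{Cov}(X,Y)^2$, which gives
\eqref{wick}.
\end{proof}

\subsection*{Decay of correlations}

We recall van der Corput's inequalities (see \cite[Ch.~VIII]{Stein}), with
their proof.

\begin{lemma}\label{lem:vdc}
Let $\psi$ be a convex $C^2$ function on a compact interval $U$, and let
$\mu>0$. If $|\psi'|\ge\mu$, then $|\int_Ue^{i\psi}|\le3/\mu$. If
$\psi''\ge\mu$, then $|\int_Ue^{i\psi}|\le8/\sqrt\mu$.
\end{lemma}

\begin{proof}
In the first case integrate $(e^{i\psi})'/(i\psi')$ by parts. The boundary
terms are at most $2/\mu$ in total, and the monotone function $1/\psi'$ has
variation at most $1/\mu$. In the second case $\{|\psi'|\le\sqrt\mu\}$ is an
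interval of length at most $2/\sqrt\mu$, and the first bound applies to the at
most two remaining intervals.
\end{proof}

The next statement is the heart of the proof. We write $d_+=\max\{d,0\}$ and
read negative powers of $0$ as $+\infty$.

\begin{proposition}\label{prop:compare}
Assume \eqref{concave}, and let $b\in C^1[0,\pi]$ satisfy $b(0)=1$ and
$b'=\cO(1)$. Then, uniformly in $d\in\R$,
\begin{align}
|I_1(d)|+|A(d)|&\lesssim\min\big\{t^{-1/3},\,(td_+)^{-1/4}\big\},\label{size}\\
I_b(d)-A(d)&\lesssim t^{-1/2}
+\min\big\{d_+^{9/4}t^{-7/4},\,(td_+)^{-1/4}\big\}.\label{compare}
\end{align}
\end{proposition}

\begin{proof}
Let $\psi$ be either $\phi$ or $\phi_0$. By \eqref{concave} and
\eqref{taylor}, $h''(x)/x$ extends to a continuous positive function on
$[0,\pi]$. Hence
\[
\psi''(x)\asymp tx,\qquad \psi'(x)+d\asymp tx^2 .
\]
Put $\xi=\sqrt{d_+/t}$ and fix a large constant $K\ge1$. Then
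$\psi'(x)\gtrsim tx^2$ for $x\ge K\xi$, and, if $d>0$, $\psi'(x)\le-d/2$ for
$x\le\xi/K$. For $0<x<y$ in the domain of $\psi$, Lemma~\ref{lem:vdc} gives
\begin{equation}\label{tails}
\int_x^ye^{i\psi}\lesssim(tx)^{-1/2},\qquad\text{and}\qquad
\int_x^ye^{i\psi}\lesssim(tx^2)^{-1}\quad\text{if }x\ge K\xi .
\end{equation}
Consequently, if $\varepsilon\le\pi$, $\chi\in C^1[0,\varepsilon]$ and
$\chi(0)=0$, then by Fubini's theorem
\begin{equation}\label{fubini}
\int_0^\varepsilon\chi\,e^{i\psi}
=\int_0^\varepsilon\chi'(x)\Big(\int_x^\varepsilon e^{i\psi}\Big)\dd x
\lesssim\int_0^\varepsilon\frac{|\chi'(x)|}{\sqrt{tx}}\dd x .
\end{equation}

\emph{The amplitude.} Taking $\chi=b-1$ and $\varepsilon=\pi$ in
\eqref{fubini} shows that $I_b-I_1=\cO(t^{-1/2})$. So we may assume $b=1$.

\emph{The size.} Cutting $\int e^{i\psi}$ at $t^{-1/3}$ and using
\eqref{tails} gives the bound $\cO(t^{-1/3})$. If $d>0$, cut at $\xi/K$
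instead. The left part is at most $\xi$, and at most $6/d$ by
Lemma~\ref{lem:vdc}, so it is $\cO(\sqrt{\xi/d})=\cO((td)^{-1/4})$. The right
part, if there is one, is $\cO((t\xi)^{-1/2})=\cO((td)^{-1/4})$ by
\eqref{tails}. This proves \eqref{size}, and with it the second bound in
\eqref{compare}.

\emph{The comparison.} Let $\varepsilon=K\max\{\xi,t^{-1/4}\}$. Since
$t^{1/2}\varepsilon^{9/2}\lesssim d_+^{9/4}t^{-7/4}+t^{-5/8}$, it remains to
show that
\[
I_1(d)-A(d)\lesssim t^{-1/2}+t^{1/2}\varepsilon^{9/2}.
\]
If $\varepsilon>\pi$, this follows from \eqref{size}. Otherwise cut both
integrals at $\varepsilon$. By \eqref{tails} the two tails are
$\cO((t\varepsilon^2)^{-1})=\cO(t^{-1/2})$. On $[0,\varepsilon]$ we have
$e^{i\phi}-e^{i\phi_0}=\chi e^{i\phi_0}$ with $\chi=e^{it(h-h_0)}-1$, and
$\chi'\lesssim tx^4$ by \eqref{taylor}. So \eqref{fubini} bounds this part by
$\cO(t^{1/2}\varepsilon^{9/2})$.
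\end{proof}

We can now state and prove the corrected form of \cite[Theorem 2.6]{GKMM}.

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $\delta>0$.
\begin{itemize}
\item[a)] There is $c>0$ such that $S_{\alpha\alpha'}(j,t)=\cO(e^{-ct})$ for
all $\alpha,\alpha'=1,2,3$, uniformly for $|j|\ge(v_0+\delta)t$.
\item[b)] Assume \eqref{concave} and put $\sigma=(v_0t-|j|)_+/t^{3/5}$. Then,
uniformly in $j\in\Z$,
\begin{align}
S_{\alpha\alpha'}(j,t)&=\cA_{\alpha\alpha'}(j,t)
+\cO\big(t^{-1/2}+t^{-2/5}\min\{\sigma^{9/4},\sigma^{-1/4}\}\big),
\quad\alpha,\alpha'=1,2,\label{res1}\\
S_{33}(j,t)&=\cA_{33}(j,t)
+\cO\big(t^{-5/6}+t^{-4/5}\min\{\sigma^{2},\sigma^{-1/2}\}\big).\label{res2}
\end{align}
In particular the errors are always $\cO(t^{-2/5})$ and $\cO(t^{-4/5})$. For
fixed $C$, they are $\cO(t^{-1/2})$ and $\cO(t^{-5/6})$ whenever
$|j|\ge v_0t-Ct^{5/9}$ or $|j|\le(v_0-\delta)t$.
\item[c)] For each $\kappa_1>0$, condition \eqref{concave} holds for all
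sufficiently small $\kappa_2,\dots,\kappa_m\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Since $|g'|\le v_0$ on $\R$, there is $\eta>0$ such that $a^{\pm1}$ are
bounded and $|\Im g|\le(v_0+\delta/2)\eta$ on $|\Im x|\le\eta$. The integrand
in \eqref{fourier} is analytic and $2\pi$-periodic, so we may move the contour
to $\Im x=\eta\operatorname{sgn}j$. For $\alpha,\alpha'=1,2$ this gives
$S_{\alpha\alpha'}\lesssim e^{-\eta|j|+\eta(v_0+\delta/2)t}\le
e^{-\eta\delta t/2}$. The other correlations follow from \eqref{wick}.

b) Insert \eqref{compare} into \eqref{SI}. One of the numbers $v_0t\pm j$ is at
least $v_0t$, and for it the error is $\cO(t^{-1/2})$. The other one is
$d=v_0t-|j|$, and for it the minimum in \eqref{compare} equals
$E:=t^{-2/5}\min\{\sigma^{9/4},\sigma^{-1/4}\}$. This proves \eqref{res1}.

Put $B=\min\{t^{-1/3},t^{-2/5}\sigma^{-1/4}\}$, so that $E\le B$. By
\eqref{size}, $\cA_{\alpha\alpha'}\lesssim B+t^{-1/2}$ for
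$\alpha,\alpha'=1,2$. Also
$\cA_{33}=\frac12\sum_{\alpha,\alpha'\le2}\cA_{\alpha\alpha'}^2$, because the
cross terms cancel. Thus \eqref{wick} and \eqref{res1} give
\[
S_{33}-\cA_{33}\lesssim(B+t^{-1/2})(E+t^{-1/2})\lesssim t^{-5/6}+BE,
\]
and $BE\le t^{-4/5}\min\{\sigma^2,\sigma^{-1/2}\}$. This is \eqref{res2}. In
the two regions of the last sentence of b) we have $E\lesssim t^{-1/2}$, and
hence $BE\lesssim t^{-5/6}$.

c) The function $g=2\sin(x/2)\rho$ is jointly smooth in $x$ and
$\kappa_2,\dots,\kappa_m\ge0$, because $\rho^2\ge\kappa_1$. Hence
$-g''(x)/x=-\int_0^1g'''(\theta x)\dd\theta$ is jointly continuous. For
$\kappa_2=\dots=\kappa_m=0$ it equals $\sqrt{\kappa_1}\sin(x/2)/(2x)$, which is
at least $\sqrt{\kappa_1}/(2\pi)$ on $[0,\pi]$. By compactness it stays
positive on $[0,\pi]$ for small $\kappa_2,\dots,\kappa_m$.
\end{proof}

\section{Sharpness of the error terms and the adjusted Airy variable}
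\label{sec:sharp}

In this section we assume \eqref{concave}. For $d>0$ put
\[
\Theta(d)=-\min\phi,\qquad
\Theta_0(d)=-\min\phi_0=\tfrac23\,d^{3/2}(\lambda_0^3t)^{-1/2}.
\]
If $c_0>0$ is a small constant and $0<d\le c_0t$, then by \eqref{taylor} each
of the two phases attains its minimum at a point $x_0\in(0,\pi/2]$ with
\begin{equation}\label{x0}
x_0^2=\frac{d}{\lambda_0^3t}\big(1+\cO(d/t)\big).
\end{equation}
The difference of two minima lies between the values that the difference of the
functions takes at the two minimizers. Since
$\phi_0-\phi=t(\gamma x^5+\cO(x^7))$, it follows, after decreasing $c_0$, that
\begin{equation}\label{shift}
\Theta(d)-\Theta_0(d)=\gamma t\Big(\frac{d}{\lambda_0^3t}\Big)^{5/2}
\big(1+\cO(d/t)\big)>0,\qquad 0<d\le c_0t .
\end{equation}
These quantities are the phases of the oscillations behind the peak.

\begin{lemma}\label{lem:sp}
Uniformly for $d\ge t^{1/2}$,
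\[
I_1(d)=\frac{\cos(\Theta(d)-\pi/4)}{(\pi^2\lambda_0^3td)^{1/4}}+\cO(t^{-1/2}),
\qquad
A(d)=\frac{\cos(\Theta_0(d)-\pi/4)}{(\pi^2\lambda_0^3td)^{1/4}}+\cO(t^{-1/2}).
\]
\end{lemma}

This is ordinary stationary phase at a nondegenerate point; the proof is in
Appendix~\ref{app}.

\begin{theorem}\label{thm:sharp}
Assume \eqref{concave}.
\begin{itemize}
\item[a)] Let $\sigma_*=\lambda_0^3(\pi/(2\gamma))^{2/5}$ and
$C_*=(\pi^2\lambda_0^3\sigma_*)^{-1/4}$. There are integers
$j(t)=v_0t-\sigma_*t^{3/5}+\cO(t^{1/5})$ along which, as $t\to\infty$,
\[
t^{2/5}(S_{\alpha\alpha'}-\cA_{\alpha\alpha'})\to
\frac{(-1)^{\alpha+\alpha'}C_*}{2\beta}\quad(\alpha,\alpha'=1,2),\qquad
t^{4/5}(S_{33}-\cA_{33})\to\frac{C_*^2}{2\beta^2}.
\]
In particular, each of the estimates \eqref{printed} fails.
\item[b)] The estimates \eqref{printed} hold uniformly in $j\in\Z$ if, for
$j<v_0t$, the function $w$ in \eqref{main} is redefined as
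\begin{equation}\label{neww}
w(j,t)=-\Big(\tfrac32\max_{0\le k\le1/2}\big(tf(k)-2\pi jk\big)\Big)^{2/3}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Recall from the proof of Proposition~\ref{prop:compare} that replacing $I_b$
and $I_{\bar b}$ by $I_1$ in \eqref{SI} costs $\cO(t^{-1/2})$.

a) We look for a site that is close to a zero of the Airy term and to a crest
of the true correlation. For $d\asymp t^{3/5}$ we have
$\Theta_0'(d)\asymp t^{-1/5}$. So we can choose an integer $j=j(t)$ such that
$d=v_0t-j$ satisfies
\[
d=\sigma_*t^{3/5}+\cO(t^{1/5}),\qquad
\Theta_0(d)\equiv-\pi/4+\cO(t^{-1/5})\pmod{2\pi}.
\]
By \eqref{shift},
$\Theta(d)-\Theta_0(d)\to\gamma(\sigma_*/\lambda_0^3)^{5/2}=\pi/2$.
Lemma~\ref{lem:sp} now gives $t^{2/5}A(d)\to0$ and $t^{2/5}I_1(d)\to C_*$. The
terms at $v_0t+j$ are $\cO(t^{-1/2})$ by \eqref{size}. The claim follows from
\eqref{SI} and \eqref{wick}.

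b) Put $D(d)=d$ for $d\le0$, and define $D=D(d)$ for $d>0$ by
$\Theta_0(D)=\Theta(d)$. The redefined $w(j,t)$ equals
$-D(v_0t-j)/(\lambda_0t^{1/3})$. By \eqref{SI}, \eqref{wick} and the bound
$A=\cO(t^{-1/3})$, it is therefore enough to prove that
\[
I_1(d)=A(D)+\cO(t^{-1/2})\quad\text{uniformly in }d\in\R .
\]
The function $D$ is increasing, and by \eqref{shift} it satisfies
$0\le D-d\lesssim d_+^2/t$ for $d\le c_0t$. There are three cases.

If $d\ge c_0t$, then $D\ge c_0t$, and both terms are $\cO(t^{-1/2})$ by
\eqref{size}.

If $t^{1/2}\le d<c_0t$, apply Lemma~\ref{lem:sp} to $I_1(d)$ and to $A(D)$. The
cosines agree, and the amplitudes differ by
$\cO((td)^{-1/4}d/t)=\cO(t^{-1/2})$.

If $d<\min\{t^{1/2},c_0t\}$, then $D-d=\cO(1)$, and $I_1(d)=I_b(D)$ for the
amplitude $b(x)=e^{i(D-d)x}$. Since $D_+\lesssim t^{1/2}$, the estimate
\eqref{compare} gives $I_b(D)=A(D)+\cO(t^{-1/2})$.
\end{proof}

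\begin{example}
The failure of \eqref{printed} can be checked against classical formulas. For
$m=1$ and $\kappa_1=1$ we have $v_0=1$, $\lambda_0=1/2$, $\gamma=1/1920$, and
$\beta S_{11}(j,t)$ is the Bessel function $J_{2j}(2t)$. With $d=t-j$ and
$\cos\vartheta=j/t$, the phase in Debye's approximation of $J_{2j}(2t)$
\cite[Ch.~VIII]{Watson} is, apart from the constant $-\pi/4$,
\[
2t(\sin\vartheta-\vartheta\cos\vartheta)
=\frac{4\sqrt2}{3}\,\frac{d^{3/2}}{t^{1/2}}
+\frac{\sqrt2}{15}\,\frac{d^{5/2}}{t^{3/2}}+\cdots,
\]
in agreement with \eqref{shift}. The Airy term in \eqref{main} reproduces only
the first summand. The second is of order one when $d\asymp t^{3/5}$, where the
amplitude is of order $(td)^{-1/4}\asymp t^{-2/5}$.
\end{example}

\appendix
\section{Proof of Lemma~\ref{lem:sp}}\label{app}

For $d\ge c_0t$ every term is $\cO(t^{-1/2})$ by \eqref{size}. So let
$t^{1/2}\le d\le c_0t$, let $\psi$ be $\phi$ or $\phi_0$, and let $x_0$ be its
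minimizer. Since $\psi''\asymp tx$, we have $|\psi'|\gtrsim tx_0^2\asymp d$
outside $[x_0/2,2x_0]$. By Lemma~\ref{lem:vdc} that region contributes
$\cO(1/d)$ to $\int e^{i\psi}$.

Put $\Lambda=x_0^2\psi''(x_0)\asymp x_0d$ and
$P(z)=(\psi(x_0z)-\psi(x_0))/\Lambda$ for $z\in[1/2,2]$. Then $P(1)=P'(1)=0$,
$P''(1)=1$, $P''\asymp1$, and each derivative of $P$ is bounded uniformly in
$d$ and $t$. By Taylor's formula, $2P(z)/(z-1)^2$ and $P'(z)/(z-1)$ are
$\asymp1$ and have uniformly bounded derivatives. Hence
$y=(z-1)\sqrt{2P(z)/(z-1)^2}$ is a change of variables onto an interval
$[y_-,y_+]$ with $\pm y_\pm\asymp1$, and its inverse satisfies
$z'(y)=1+yW(y)$ with $W,W'=\cO(1)$. Therefore
\[
\int_{1/2}^2e^{i\Lambda P}\dd z
=\int_{y_-}^{y_+}e^{i\Lambda y^2/2}\big(1+yW(y)\big)\dd y
=e^{i\pi/4}\sqrt{2\pi/\Lambda}+\cO(1/\Lambda).
\]
Here we integrated the term containing $W$ by parts, and bounded the tails of
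the Fresnel integral by Lemma~\ref{lem:vdc}. Multiplying by
$x_0e^{i\psi(x_0)}$ and adding the outer region, we obtain
\[
\frac1\pi\Re\int e^{i\psi}
=\sqrt{\frac{2}{\pi\psi''(x_0)}}\,\cos\big(\psi(x_0)+\pi/4\big)+\cO(1/d).
\]
By \eqref{taylor} and \eqref{x0},
$\psi''(x_0)=2(\lambda_0^3td)^{1/2}(1+\cO(d/t))$. Both $1/d$ and
$(td)^{-1/4}d/t$ are $\cO(t^{-1/2})$, and the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{CFU} C.~Chester, B.~Friedman and F.~Ursell,
\emph{An extension of the method of steepest descents},
Proc. Cambridge Philos. Soc. 53 (1957), 599--611.

\bibitem{GKMM} T.~Grava, T.~Kriecherbauer, G.~Mazzuca and
K.~D.~T.-R.~McLaughlin,
\emph{Correlation functions for a chain of short range oscillators},
arXiv:2010.09612 (2020). Statements and numbering refer to the arXiv version.

\bibitem{HKY} Y.~Hong, C.~Kwak and C.~Yang,
\emph{Korteweg--de Vries limit for the Fermi--Pasta--Ulam system},
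arXiv:1912.11992 (2019).

\bibitem{Krasikov} I.~Krasikov,
\emph{Some asymptotics for the Bessel functions with an explicit error term},
arXiv:1107.2007 (2011).

\bibitem{KDSU} F.~Kuyanov, M.~Drmota, M.~Skopenkov and A.~Ustinov,
\emph{Quantum walks and conformal mappings}, arXiv:2611.30403 (2026).

\bibitem{MM} P.~Mazur and E.~Montroll,
\emph{Poincar\'e cycles, ergodicity, and irreversibility in assemblies of
coupled harmonic oscillators}, J. Math. Phys. 1 (1960), 70--84.

\bibitem{MP} A.~Mielke and C.~Patz,
\emph{Uniform asymptotic expansions for the fundamental solution of infinite
harmonic chains}, Z. Anal. Anwend. 36 (2017), 437--475.

\bibitem{RS} E.~Randles and L.~Saloff-Coste,
\emph{On the convolution powers of complex functions on $\Z$},
J. Fourier Anal. Appl. 21 (2015), 754--798; arXiv:1212.4700.

\bibitem{Spohn} H.~Spohn,
\emph{Nonlinear fluctuating hydrodynamics for anharmonic chains},
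J. Stat. Phys. 154 (2014), 1191--1227.

\bibitem{Stein} E.~M.~Stein,
\emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals}, Princeton University Press, 1993.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
American Mathematical Society, 1975.

\bibitem{Watson} G.~N.~Watson,
\emph{A Treatise on the Theory of Bessel Functions}, 2nd ed.,
Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
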